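\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}

\newcommand{\blank}{\cdot}
\newcommand{\ls}[2]{\left[\begin{array}{*{#1}{c}}#2\end{array}\right]}
\newcommand{\scs}{\operatorname{scs}}
\newcommand{\tr}{^{\mathsf T}}

\title{A vanishing determinant and the smallest critical set\\ in a Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A critical set is a minimal collection of entries from which a Latin square
can be recovered. Bean recently proved that the number of completions of a
partial Latin square of order $n$ is even whenever fewer than
$\lfloor n^2/4\rfloor$ cells are filled. He deduced Nelder's conjecture that
the smallest critical set of order $n$ has $\lfloor n^2/4\rfloor$ entries. We
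give a one-page proof of the parity theorem by linear algebra over the real
numbers. The completions, counted with signs, form one coefficient of a minor
of an $n^2\times n^2$ matrix. This matrix has $\lfloor n^2/4\rfloor$ evident
independent null vectors, so the minor is zero. The matching upper bound
follows from a sum of squares.
\end{abstract}

\section{Definitions and results}\label{sec:defs}
Rows, columns and symbols are all labelled $0,1,\ldots,n-1$. In a
\emph{partial Latin square} of order $n$, each cell of an $n\times n$ array is
empty or holds one symbol, and the symbols within any row or column are
distinct. If no cell is empty, the array is a \emph{Latin square}. We write
$N(P)$ for the number of \emph{completions} of a partial Latin square $P$,
that is, of Latin squares obtained by filling its empty cells.

If $L$ is the only completion of $P$, then $P$ is a \emph{defining set} of
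$L$. It is a \emph{critical set} if, in addition, no entry can be erased
without losing this property. The least size of a critical set of $L$ is
$\scs(L)$, and the least value of $\scs(L)$ in order $n$ is $\scs(n)$. The
\emph{cyclic square} $B_n$ holds $(r+c)\bmod n$ in row $r$ and column $c$.

\paragraph{Historical context.}
Critical sets were introduced by Nelder~\cite{Nelder}. The equality
$\scs(n)=\lfloor n^2/4\rfloor$ was conjectured by him, and independently by
Mahmoodian and by Bate and van Rees; see Hatami and Qian~\cite{HQ}, who
obtained the lower bound $n^2/10^4$ for large $n$. Bean proposed a stronger
statement about parity~\cite[Problem BCC19.2]{BCC}, and in October 2026 he
proved it~\cite{Bean}. Both theorems below are his.

Bean expresses $N(P)$ as the coefficient of a squarefree monomial in a product
of $n$ permanents, and calculates modulo $2$ and modulo the squares of the
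variables. He adds constants to $\lfloor n/2\rfloor$ of the variables, carries
out that many rounds of elimination while tracking the effect on every
subpermanent, and ends with the pigeonhole principle. We keep his idea of
recognising completions by a squarefree monomial, but look for that monomial
in a single determinant. A rank bound then replaces all the remaining steps.
The matrix involved is known in bipartite rigidity theory~\cite{KNN}, although
no result from that theory is assumed here.

\begin{theorem}\label{thm:parity}
Let $P$ be a partial Latin square of order $n$ with $m$ filled cells. If
$m<\lfloor n^2/4\rfloor$, then $N(P)$ is even.
\end{theorem}

\begin{theorem}\label{thm:scs}
Both $\scs(n)$ and $\scs(B_n)$ equal $\lfloor n^2/4\rfloor$, for all $n\ge1$.
\end{theorem}

Section~\ref{sec:example} shows the idea on an example, which the proofs do
not depend on. Theorem~\ref{thm:parity} is proved in Section~\ref{sec:parity}
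and Theorem~\ref{thm:scs} in Section~\ref{sec:threshold}.
Appendix~\ref{app:sources} credits the ideas taken from earlier work.

\section{What the determinant counts: an example of order three}
\label{sec:example}
Let $P$ have order three and a single entry, the symbol $0$ in cell $(0,0)$.
Give the symbols $0,1,2$ the vectors of variables $\alpha,\beta,\gamma$,
respectively. Put an unknown $z_{rc}$ in each empty cell and zero in the
filled cell. Require each row that lacks the symbol $0$ to be orthogonal to
$\alpha$, and each column to be orthogonal to $\beta$ and $\gamma$. These are
eight equations in eight unknowns, with coefficients
\[
\begin{array}{l|cccccccc}
 &z_{01}&z_{02}&z_{10}&z_{11}&z_{12}&z_{20}&z_{21}&z_{22}\\\hline
 \text{symbol 0, row 1}&0&0&\alpha_0&\alpha_1&\alpha_2&0&0&0\\
 \text{symbol 0, row 2}&0&0&0&0&0&\alpha_0&\alpha_1&\alpha_2\\
 \text{symbol 1, column 0}&0&0&\beta_1&0&0&\beta_2&0&0\\
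 \text{symbol 1, column 1}&\beta_0&0&0&\beta_1&0&0&\beta_2&0\\
 \text{symbol 1, column 2}&0&\beta_0&0&0&\beta_1&0&0&\beta_2\\
 \text{symbol 2, column 0}&0&0&\gamma_1&0&0&\gamma_2&0&0\\
 \text{symbol 2, column 1}&\gamma_0&0&0&\gamma_1&0&0&\gamma_2&0\\
 \text{symbol 2, column 2}&0&\gamma_0&0&0&\gamma_1&0&0&\gamma_2
\end{array}
\]
A nonzero term of the determinant selects an $\alpha$, a $\beta$ or a $\gamma$
for each unknown, and so writes a symbol in each empty cell. Here are two of
the resulting arrays, with their terms:
\[
 \ls{3}{0&1&2\\1&2&0\\2&0&1}\quad
 \pm\alpha_1\alpha_2\,\beta_0\beta_1\beta_2\,\gamma_0\gamma_1\gamma_2,
 \qquad\qquad
 \ls{3}{0&1&1\\1&0&2\\2&2&0}\quad
 \pm\alpha_1\alpha_2\,\beta_0^2\beta_1\,\gamma_1\gamma_2^2 .
\]
The completions are the arrays that give the first of these two monomials.

The determinant is zero, because the system always has a nonzero solution.
Indeed, take $z_{rc}=u_rv_c$, where $u\ne0$ is orthogonal to $\beta$ and
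$\gamma$, and $v\ne0$ is orthogonal to $\alpha$ with $v_0=0$. So the terms
that come from completions must cancel in pairs.

\section{Proof of Theorem~\ref{thm:parity} for every order}\label{sec:parity}
Put $k=\lfloor n/2\rfloor$, so that $k(n-k)=\lfloor n^2/4\rfloor>m$. Call $k$
of the symbols \emph{low} and the other $n-k$ \emph{high}. Give each symbol
$s$ its own column vector of variables $x_s=(x_{s0},\ldots,x_{s,n-1})\tr$. For
an $n\times n$ matrix $Z=(z_{rc})$ of unknowns, consider the linear system
\begin{equation}\label{eq:system}
 Zx_s=0\quad(s\text{ low}),\qquad\qquad x_s\tr Z=0\quad(s\text{ high}).
\end{equation}
It consists of $n^2$ scalar equations, which we label as follows:
\[
 [s,r]:\ \sum_c x_{sc}z_{rc}=0\quad(s\text{ low}),\qquad\qquad
 [s,c]:\ \sum_r x_{sr}z_{rc}=0\quad(s\text{ high}).
\]
Let $M$ be its $n^2\times n^2$ coefficient matrix.

\paragraph{Every minor of order $n^2-m$ vanishes.}
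Give the variables arbitrary real values. In $\mathbb R^n$ there are
independent vectors $u_1,\ldots,u_k$ orthogonal to the $n-k$ high vectors
$x_s$, and independent vectors $v_1,\ldots,v_{n-k}$ orthogonal to the $k$ low
ones. The $k(n-k)$ matrices $u_iv_j\tr$ are linearly independent solutions
of~\eqref{eq:system}. Hence
\[
 \operatorname{rank}M\le n^2-k(n-k)<n^2-m.
\]
So every minor of $M$ of order $n^2-m$ vanishes for all real values of the
variables, and is therefore the zero polynomial.

\paragraph{One such minor counts the completions.}
For each symbol $s$, the unknown $z_{rc}$ occurs in exactly one equation
belonging to $s$. Thus the nonzero entries of $M$ correspond bijectively to
the \emph{placements} of a symbol $s$ in a cell $(r,c)$. We say that a
placement \emph{uses} the unknown, the equation and the variable of its entry:
\[
\begin{array}{l|ccc}
 &\text{unknown}&\text{equation}&\text{variable}\\\hline
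 s\text{ low}&z_{rc}&[s,r]&x_{sc}\\
 s\text{ high}&z_{rc}&[s,c]&x_{sr}
\end{array}
\]
By this table, two placements share an equation or a variable precisely when
they put the same symbol in the same row or in the same column. Consequently
\begin{equation}\label{eq:latin}
 \text{an array is a partial Latin square if and only if it uses no equation
 or variable twice.}
\end{equation}

In particular, the filled cells of $P$ use $m$ unknowns, $m$ equations and $m$
variables. Delete these unknowns and equations from $M$, and let $D$ be the
determinant of what remains, a minor of order $n^2-m$. Let $V$ be the product
of the $n^2-m$ variables that $P$ does not use.

Expand $D$ as a sum over permutations. Its nonzero terms correspond
bijectively to the ways of placing a symbol in every empty cell of $P$ so that
each remaining equation is used once. Each term is, up to sign, the product of
the $n^2-m$ variables used by the new placements. By~\eqref{eq:latin}, the
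filled array is a Latin square if and only if these variables are distinct and
unused by $P$, that is, if and only if the term is $\pm V$. So exactly $N(P)$
terms of $D$ equal $\pm V$. Since $D$ is the zero polynomial, $+V$ and $-V$
occur equally often, and $N(P)$ is even.\qed

\paragraph{Remark: which completions cancel.}
The argument gives more than parity. For a Latin square $L$, let $\rho(L)$ be
the product of the signs of its rows, viewed as permutations. Let $\pi_s^L$
be the permutation taking each row to the column in which that row contains
$s$. Then, for every set $S$ of symbols with $m<|S|(n-|S|)$,
\[
 \sum_{L\text{ completes }P}\rho(L)\prod_{s\in S}\operatorname{sgn}\pi^L_s=0 .
\]
To see this, take $S$ as the set of high symbols; the proof used only that
$m<k(n-k)$. Up to a factor independent of $L$, the sign of the term of $L$ is
the sign of the bijection sending each of the $n^2$ cells to the equation it
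uses. This bijection is $(r,c)\mapsto(r,L(r,c))$, of sign $\rho(L)$, followed
by the fixed map $(r,s)\mapsto[s,r]$, followed by the map that applies
$\pi_s^L$ to the second coordinate for each $s\in S$.

\section{At the threshold, and proof of Theorem~\ref{thm:scs}}
\label{sec:threshold}

\subsection*{The two corners}
We use the classical construction of Curran and van Rees~\cite{CvR},
Smetaniuk~\cite{Smetaniuk}, and Cooper, Donovan and Seberry~\cite{CDS}. With
$k=\lfloor n/2\rfloor$, form $C_n$ from $B_n$ by emptying every cell $(r,c)$
with $k\le r+c<n+k$. For instance,
\[
 C_4=\ls{4}{0&1&\blank&\blank\\1&\blank&\blank&\blank\\
            \blank&\blank&\blank&\blank\\\blank&\blank&\blank&2},
\]
where dots stand for empty cells. The filled cells form two triangles, with
sides $k$ and $n-k-1$, so their number is $\binom{k+1}2+\binom{n-k}2$. This is
$k^2$ for $n=2k$ and $k(k+1)$ for $n=2k+1$, hence $\lfloor n^2/4\rfloor$ in
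both cases.

\subsection*{Why the completion is unique}
Represent each symbol by the integer in $\{k,\ldots,n+k-1\}$ congruent to it
modulo $n$. For a Latin square $L$ written in this way, put
\[
 Q(L)=\sum_{r,c}\bigl(r+c-L(r,c)\bigr)^2 .
\]
This number is the same for all $L$. Indeed, on expanding the square, $L$
enters only through $\sum L(r,c)^2$, $\sum r\,L(r,c)$ and $\sum c\,L(r,c)$,
and these sums are fixed because every row and every column contains each
symbol once.

Now let $L$ complete $C_n$. The summands of $Q(L)$ and $Q(B_n)$ agree on the
filled cells of $C_n$, and those of $Q(B_n)$ are zero on the empty cells. As
$Q(L)=Q(B_n)$ and squares are nonnegative, the summands of $Q(L)$ on the empty
cells are zero too. Thus $L(r,c)=r+c$ there, and $L=B_n$.

\subsection*{Proof of Theorem~\ref{thm:scs}}
A defining set $P$ has $N(P)=1$, so Theorem~\ref{thm:parity} gives it at least
$\lfloor n^2/4\rfloor$ entries. Hence
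$\scs(B_n)\ge\scs(n)\ge\lfloor n^2/4\rfloor$. We have shown that $C_n$ is a
defining set of $B_n$ of exactly this size. No smaller defining set exists, so
$C_n$ is critical and both inequalities are equalities.\qed

\appendix
\section{Sources and their roles}\label{app:sources}

\paragraph{The theorems and the monomial.}
The closest earlier work is Bean's paper~\cite{Bean}, which contains the only
previous proof known to me. The two theorems, the use of a target monomial
$V$, and the historical attributions above come from it. Signed counts of
Latin squares as polynomial coefficients go back to Alon and Tarsi~\cite{AT}.

\paragraph{The matrix.}
Up to transposition, $M$ is the bipartite rigidity matrix of $K_{n,n}$ with
parameters $k$ and $n-k$, as defined by Kalai, Nevo and
Novik~\cite[Section~3]{KNN}, who determine its generic rank. Terms of minors
of such matrices are read as edge colourings by Brakensiek, Dhar, Gao, Gopi
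and Larson~\cite{BDGGL} in their work on rank-two matrix completion. I was led
to $M$ by the theorem of Kopparty, Moshkovitz and Zuiddam~\cite{KMZ} that the
pairs of $n\times n$ matrices with zero product form a variety of codimension
$n^2-\lfloor n^2/4\rfloor$. The contribution of this note is the observation
that, when the two parameters add up to $n$, a coefficient of a minor of $M$
is a signed count of the completions of $P$.

\paragraph{The sum of squares.}
The weight in Section~\ref{sec:threshold} is adapted from Strassen's lower
bound $\lceil3n^2/4\rceil$ for the border subrank of matrix
multiplication~\cite{Strassen}. It replaces the cell-by-cell forcing argument
in~\cite{Bean}.

\paragraph{AI contribution.}
The argument and the text were produced by Claude, an AI system made by
Anthropic. No step relies on a computer calculation.

\end{document}
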